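# The filter dichotomy with a Luzin set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the filter dichotomy is consistent with the existence of a Luzin set. In particular it does not imply $\mathfrak u<\mathfrak g$, which answers a question of Blass. The model comes from a variant of superperfect forcing that distinguishes directed from non-directed families, iterated with a modified limit at stages of countable cofinality.

## 1 Introduction

Many questions about filters and rates of growth are decided by the inequality $\mathfrak u<\mathfrak g$. Blass and Laflamme [3] showed that it implies the filter dichotomy, which in turn implies the near coherence of filters. Laflamme [8] showed that it divides all unbounded families of monotone functions into three classes, and Blass [2] proved a converse. In 1989 Blass [1] asked whether the filter dichotomy already implies $\mathfrak u<\mathfrak g$.

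The neighbouring implication does not reverse: Mildenberger and Shelah [12] obtained near coherence without the filter dichotomy. Mildenberger [10] related the dichotomy to $\mathfrak g_f$, the version of $\mathfrak g$ for ideals. Brendle [5] proved $\mathfrak g<\mathfrak g_f$ consistent, but by a finite support iteration, which does not keep $\mathfrak u$ small. A negative answer to Blass's question, using block sequences, was announced in Mildenberger's preprint [11]. We know of no published version, have not checked that argument, and use nothing from it.

We prove a stronger statement: the filter dichotomy is consistent with the existence of a Luzin set. Such a set gives $\mathfrak g=\aleph_1$, and produces an unbounded family outside all three classes.

Laflamme's study [9] of families through their bounding numbers sets directed families apart from those in which two members may have no common bound. A similar distinction appears in our forcing notion. Its generic set can be moved inside the union of *two* suitably chosen members of any groupwise dense family, although one member need not suffice. The conditions are Miller's trees [13], together with obligations that protect the Luzin set. Some protection is needed, since the Miller model has no Luzin set [7]. The same obligations are imposed again at limit stages.

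The treatment of P-points follows Blass and Shelah [4], and that of properness follows Shelah [14]. Keeping prescribed sets predense is an idea from Shelah's oracle forcing [14], and limits between the direct and the inverse limit appear in [6]. Here a single obligation keeps $\aleph_1$ sets predense at once.

## 2 Notation and Preliminaries

As in [9], $next(n,X)$ is the least element of $X$ that is at least $n$, and families of functions consist of non-decreasing functions and are closed downward under $\le^*$.

A family $\mathcal G\subseteq[\omega]^\omega$ is *groupwise dense* if it is closed under infinite almost subsets and, for every partition of $\omega$ into finite intervals, contains a union of infinitely many of the intervals. It is *directed* if it is closed under finite unions. The cardinal $\mathfrak g$ is the least number of groupwise dense families with empty intersection, and $\mathfrak g_f$ is defined in the same way from directed ones. The least size of a base for a nonprincipal ultrafilter is $\mathfrak u$.

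Filters are proper and contain the cofinite sets. A filter is *feeble* if there is an interval partition such that each of its members meets almost all the intervals. The *filter dichotomy* says that every non-feeble filter has a finite-to-one image which is an ultrafilter.

A *Luzin sequence* is a one-to-one sequence $L=\langle c_i:i<\omega_1\rangle$ in $2^\omega$ such that every dense open set contains all but countably many $c_i$. We also require that every tail of $L$ be dense and that each $C_i=\{n:c_i(n)=1\}$ be infinite. Under CH there are Luzin sequences and P-points. Whenever $L$ and $\mathcal U$ appear below, they denote a Luzin sequence and a P-point.

A proper forcing *preserves* $L$ if $L$ remains a Luzin sequence. It *preserves* $\mathcal U$ if $\mathcal U$ generates an ultrafilter in the extension; by properness this ultrafilter is again a P-point.

The letter $N$ denotes a countable elementary submodel of a large $H(\theta)$ containing $L$, $\mathcal U$ and the forcing under discussion. If $O\in N$ is dense open in $2^\omega$, then $c_i\in O$ for all $i\notin N$. A set $A\in\mathcal U$ is *thin over* $N$ if $A\subseteq^*Z$ for all $Z\in\mathcal U\cap N$. We use the standard facts [14] that $N[G]\prec H(\theta)[G]$, and that $N[G]\cap V=N$ when $G$ is $N$-generic. In that case a thin set stays thin over $N[G]$, provided $\mathcal U$ is preserved.

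We write $[s]$ for the cone of sequences extending $s$. An open subset of $2^\omega$ is *$k$-dense* if it meets $[\tau]$ for every $\tau\in2^k$.

## 3 Directed and Non-directed Families

We first identify what has to be forced. The following is known [3, 10], and we include the proof to show that only directed families are involved.

**Proposition 3.1.** *If $\mathfrak u=\aleph_1<\mathfrak g_f$, then the filter dichotomy holds.*

**Proof:** Let $\{A_\alpha:\alpha<\omega_1\}$ be a base of an ultrafilter $\mathcal V$, and let $\mathcal F$ be a non-feeble filter. Put
$$\mathcal G_\alpha=\{X\in[\omega]^\omega:(\exists B\in\mathcal F)(\forall^\infty z\in X)\ next(z,A_\alpha)\le next(z,B)\}.$$
This family is directed because $\mathcal F$ is a filter. Given an interval partition, group its intervals into blocks so that each block has a point of $A_\alpha$ after its first interval. Some $B\in\mathcal F$ misses infinitely many blocks, and the union of their first intervals is in $\mathcal G_\alpha$. Thus $\mathcal G_\alpha$ is groupwise dense.

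Take $X\in\bigcap_\alpha\mathcal G_\alpha$, with witnesses $B_\alpha$, and let $m(n)=|X\cap(n+1)|$. Almost every fibre of $m$ that meets $B_\alpha$ also meets $A_\alpha$. Hence $m(\mathcal V)\subseteq m(\mathcal F)$, and $m(\mathcal F)$ is an ultrafilter. $\Box$

The three classes of [9] share one feature. A family in any of them contains all the functions $g(next(-,Y))$, $Y\in\mathcal V$, for some ultrafilter $\mathcal V$ and some unbounded non-decreasing $g$.

**Proposition 3.2.** *If there is a Luzin sequence, then $\mathfrak g=\aleph_1$. Moreover the family $\mathcal H$ generated by the functions $next(-,C_i)$ is unbounded, is not directed, and lies in none of the three classes.*

**Proof:**

**3.2.1:** Let $\mathcal G_\alpha=\{X\in[\omega]^\omega:(\exists i\ge\alpha)\ X\subseteq^*C_i\}$. Comeagerly many sets contain infinitely many intervals of a given partition, so $\mathcal G_\alpha$ is groupwise dense. The almost supersets of an infinite set form a meager set, so $\bigcap_\alpha\mathcal G_\alpha=\emptyset$.

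**3.2.2:** The family $\mathcal H$ is unbounded since $\{C:next(-,C)\le^*h\}$ is meager for every $h$. Fix a coinfinite $C_i$. Only countably many $C_l$ are almost contained in $C_i$, and each of them is almost contained in only countably many $C_j$. For any other $j$, the functions $next(-,C_i)$ and $next(-,C_j)$ have no common bound in $\mathcal H$.

**3.2.3:** Suppose $\mathcal H$ contains $f_Y=g(next(-,Y))$ for all $Y\in\mathcal V$. For every $h$, some $f_Y$ exceeds $h$ infinitely often. Indeed, choose $k_0<k_1<\cdots$ with $g(k_{j+1})>h(k_j)$, and let $Y\in\mathcal V$ omit every other interval $[k_j,k_{j+1})$.

In particular, choose $Y_0\in\mathcal V$ with $W=\{n:f_{Y_0}(n)>n\}$ infinite. If $Y\subseteq Y_0$ and $f_Y\le^*next(-,C_i)$, then $C_i\cap W$ is finite. This happens for only countably many $i$. So one function bounds every $f_Y$ with $Y\in\mathcal V$, a contradiction. $\Box$

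The next proposition lets us attend to $\mathcal U$ and $L$ at the same time.

**Proposition 3.3.** *Let $Z\in\mathcal U$, and let $\langle Z_k,O_k:k\in\omega\rangle\in N$, where $Z\cap k\subseteq Z_k\in\mathcal U$ and $O_k$ is open and $k$-dense. Let $A\subseteq Z$ be thin over $N$. Then for every $i\notin N$ there are infinitely many $k$ with $A\subseteq Z_k$ and $c_i\in O_k$.*

**Proof:** In $N$, choose $B\in\mathcal U$ almost contained in every $Z_k$, and $k_0<k_1<\cdots$ with $B\setminus k_{j+1}\subseteq Z_{k_j}$. For one of the two parities, the union of the intervals $[k_j,k_{j+1})$ with $j$ of that parity is not in $\mathcal U$. Remove this union from $B$ to obtain $B'\in\mathcal U\cap N$, and let $J$ be the set of the corresponding $k_j$.

Then $B'\setminus k\subseteq Z_k$ for $k\in J$. Since $A\subseteq^*B'$ and $A\cap k\subseteq Z_k$, we have $A\subseteq Z_k$ for all large $k\in J$. For each $m$ the set $\bigcup\{O_k:k\in J\setminus m\}$ is dense open and belongs to $N$, so it contains $c_i$. $\Box$

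## 4 Forcing with Obligations

### 4.1 Obligations and schemes

One construction will serve at both successor and limit stages. Let $\Omega$ be a space with a base $\mathcal B$ which is an algebra of clopen sets. Let $\mathcal K$ be a family of nonempty closed sets such that $K\cap\beta\in\mathcal K$ whenever $K\in\mathcal K$, $\beta\in\mathcal B$ and $K\cap\beta\ne\emptyset$.

**Definition 4.1.** An *obligation* is a pair $(E,\delta)$, where $E\subseteq\mathcal B\times2^{<\omega}$ is countable and $\delta<\omega_1$. Put
$$E_i=\bigcup\{\beta:(\beta,\sigma)\in E\text{ for some }\sigma\subseteq c_i\}.$$
A set $K$ *keeps* the obligation if $E_i\cap K$ is dense in $K$ for all $i\ge\delta$.

The forcing $P(\mathcal K)$ consists of the pairs $p=(K_p,\mathcal O_p)$, where $K_p\in\mathcal K$ and $\mathcal O_p$ is a countable set of obligations kept by $K_p$. We let $p'\le p$ if $K_{p'}\subseteq K_p$ and $\mathcal O_{p'}\supseteq\mathcal O_p$.

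If $K_p$ meets $\beta\in\mathcal B$, then $p|\beta=(K_p\cap\beta,\mathcal O_p)$ is a condition. Consequently:

(1) If $(E,\delta)\in\mathcal O_p$ and $i\ge\delta$, then densely many $r\le p$ satisfy $K_r\subseteq\beta$ for some $(\beta,\sigma)\in E$ with $\sigma\subseteq c_i$.

A *dense system* in a forcing $P$ is a family $\mathbf D=\langle D_\sigma:\sigma\in2^{<\omega}\rangle$ of downward closed sets such that, for all $p$ and $\tau$, some extension of $p$ lies in $D_\sigma$ for some $\sigma\supseteq\tau$. Write
$$\mathbf D(p)=\bigcup\{[\sigma]:p\in D_\sigma\}.$$
For each $k$, the conditions $p$ with $\mathbf D(p)$ $k$-dense form a dense open set. A *task* is a pair $(D,\mathbf D)$ consisting of a dense open set and a dense system. Given $N$, we list the tasks in $N$ as $(D^n,\mathbf D^n)$, $n\in\omega$, each occurring infinitely often.

**Definition 4.2.** Let $P=P(\mathcal K)$. A *scheme over $N$ with root $p_0$* consists of $K\in\mathcal K$ and a countable set $\Sigma\subseteq\mathcal B\times(P\cap N)$, containing a pair $(\beta_0,p_0)$ with $K\subseteq\beta_0$, such that for every $(\beta,p)\in\Sigma$:

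- **(S1)** $K\cap\beta\subseteq K_p$.
- **(S2)** For every task $(D,\mathbf D)\in N$ and every $i\notin N$, each nonempty relatively open subset of $K\cap\beta$ meets some $\beta'$ such that $(\beta',p')\in\Sigma$ for a condition $p'\le p$ with $p'\in D$ and $c_i\in\mathbf D(p')$.

**Proposition 4.3.** *For every such scheme there is a condition $q$ with $K_q=K$ which forces the following.*

1. *$p_0\in\dot G$.*
2. *For each dense open $D\in N$, $\dot G$ contains a member of $D$ occurring in $\Sigma$. In particular $\dot G$ is $N$-generic.*
3. *For each name $\dot O\in N$ for a dense open subset of $2^\omega$, $c_i\in\dot O$ for all $i\notin N$.*

**Proof:**

**4.3.1:** We first show that if $(\beta,p)\in\Sigma$ and $(E,\delta)\in\mathcal O_p$, then $E_i$ is dense in $K\cap\beta$ for every $i\ge\delta$.

Let $D_\sigma$ consist of those $p'$ which are incompatible with $p$, or satisfy $K_{p'}\subseteq\gamma$ for some $(\gamma,\rho)\in E$ with $\rho\subseteq\sigma$. By (1), the set $\{p':c_j\in\mathbf D(p')\}$ is dense open for each $j\ge\delta$. The $D_\sigma$ increase with $\sigma$ and the tails of $L$ are dense, so $\mathbf D$ is a dense system. It belongs to $N$.

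If $i\notin N$, apply (S2) to $\mathbf D$ and $i$. If $i\in N$, apply (S2) to the dense open set $\{p':c_i\in\mathbf D(p')\}$, which is then in $N$. In either case every nonempty relatively open subset of $K\cap\beta$ meets some $\beta'$ with $(\beta',p')\in\Sigma$, $p'\le p$ and $c_i\in\mathbf D(p')$. For such a pair, $K\cap\beta'\subseteq K_{p'}\subseteq E_i$.

**4.3.2:** Let $\mathcal O_q$ consist of the following obligations:

- $(E\cup\{(\Omega\setminus\beta,\emptyset)\},\delta)$, for $(\beta,p)\in\Sigma$ and $(E,\delta)\in\mathcal O_p$;
- $(\{(\beta,\emptyset):(\beta,p)\in\Sigma,\ p\in D\},0)$, for dense open $D\in N$;
- $(\{(\beta,\sigma):(\beta,p)\in\Sigma,\ p\in D_\sigma\},N\cap\omega_1)$, for dense systems $\mathbf D\in N$.

The set $K$ keeps those of the first kind by 4.3.1, and the others by (S2) at the root. So $q=(K,\mathcal O_q)$ is a condition.

**4.3.3:** Suppose $r\le q$, $(\beta,p)\in\Sigma$ and $K_r\subseteq\beta$. Then $K_r\subseteq K_p$ by (S1), and the obligations of the first kind ensure that $K_r$ keeps every member of $\mathcal O_p$. Hence $(K_r,\mathcal O_r\cup\mathcal O_p)$ extends both $r$ and $p$. The same holds for every extension of $r$, so $r\Vdash p\in\dot G$.

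Taking the root gives the first assertion. The other two follow from (1) and the obligations of the second and third kinds, using $D_\sigma=\{p:p\Vdash[\sigma]\subseteq\dot O\}$ for the last. $\Box$

### 4.2 Superperfect trees with obligations

Now let $\Omega$ be the space of strictly increasing sequences of natural numbers, and let $\mathcal B$ be the algebra generated by its cones. A node of a tree is *splitting* if it has infinitely many immediate successors. The tree is *superperfect* if every node extends to a splitting node.

Let $\mathcal K$ consist of the sets of branches of nonempty superperfect trees, and put $Q=P(\mathcal K)$. This forcing is atomless and adds a new element of $\Omega$, whose range we call $\dot X$.

The following is the only place in the forcing argument where directedness is used.

**Proposition 4.4.** *If $\mathcal G$ is a directed groupwise dense family in the ground model, then $Q$ forces that $\dot X\subseteq^*B$ for some $B\in\mathcal G$.*

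**Proof:** Call a set $B$ *wide over* $N$ if, whenever $\langle u_k\rangle\in N$ is a sequence of nonempty finite sets with $\min u_k\to\infty$, infinitely many $u_k$ are contained in $B$. Since $N$ is countable, there is an interval partition such that, for each of these sequences, almost every interval contains one of its terms. Hence $\mathcal G$ has a member that is wide over $N$.

Fix $p\in Q$, with tree $T$, and a splitting node $t_0\in T$. Choose in turn:

- a model $N_0$ containing $p$, and $B_0\in\mathcal G$ wide over $N_0$;
- a model $N_1$ containing $N_0$ and $B_0$, and $B_1\in\mathcal G$ wide over $N_1$.

Then $B=B_0\cup B_1\in\mathcal G$. Let $S$ be the set of splitting nodes of $T$ that extend $t_0$ and whose entries after $t_0$ lie in $B$. Let $T'$ be the set of initial segments of members of $S$.

For $t\in S$, choose in $N_0$ splitting nodes $t^\frown u_k$ of $T$ through distinct successors of $t$. Infinitely many $u_k$ have their entries in $B_0$. So $t$ is splitting in $T'$, and $T'$ is superperfect.

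It remains to show that $[T']$ keeps each $(E,\delta)\in\mathcal O_p$. Fix $t\in S$ and $i\ge\delta$. We need $t^\frown u\in S$ with $[t^\frown u]\subseteq E_i$. Since $[T]$ keeps the obligation, through each successor of $t$ there is a splitting node $t^\frown u$ of $T$ with $[t^\frown u]\subseteq\beta$ for some $(\beta,\sigma)\in E$ with $\sigma\subseteq c_i$.

If $i\in N_1$, a sequence of such nodes can be chosen in $N_1$, and one of the $u$ has its entries in $B_1$.

Suppose $i\notin N_1$. Let $O$ be the union of the cones $[\sigma]$ for which there are $(\beta,\sigma)\in E$ and a splitting node $t^\frown u\in T$ such that $[t^\frown u]\subseteq\beta$ and $u$ has its entries in $B_0$. The preceding argument, applied to $N_0$ and $B_0$, shows that $c_j\in O$ for all $j\in N_0\cap\omega_1$ with $j\ge\delta$. These $c_j$ are dense by elementarity, so $O$ is dense open. As $O\in N_1$, we get $c_i\in O$, which supplies the required node.

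Thus $([T'],\mathcal O_p)$ extends $p$ and forces $\dot X\subseteq^*B$. $\Box$

**Proposition 4.5.** *The forcing $Q$ is proper and preserves $\mathcal U$ and $L$.*

**Proof:** Let $\dot Z$ name a subset of $\omega$. A *position* is a triple $(p,t,Z)$, with $K_p\subseteq[t]$ and $Z\in\mathcal U$, such that for every $k$ there are infinitely many $j$ for which some extension of $p|[t^\frown j]$ forces $Z\cap k\subseteq\dot Z$. We then call $p$ *good* for $\dot Z$.

**4.5.1:** Every condition has an extension below which the conditions good for $\dot Z$ are dense, or those good for its complement are dense.

Given $p$, choose a splitting node $t$ of its tree. For each successor $t^\frown j$, extend $p|[t^\frown j]$ to decide $\dot Z\cap j$. Along a subsequence the decided sets converge to some $Z^*$, and either $Z^*$ or its complement is in $\mathcal U$. So $p|[t]$ is good for $\dot Z$ or for its complement. It follows that below any condition with no extension good for $\dot Z$, the conditions good for the complement are dense.

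**4.5.2:** Suppose $(p_0,t_0,Z_0)$ is a position and the good conditions are dense below $p_0$. Let $N$ contain this position and $\dot Z$, and let $A\subseteq Z_0$ be thin over $N$. We construct a scheme with root $p_0$.

For each position $(p,t,Z)\in N$ with $p\le p_0$ and each $n$, choose in $N$ a sequence of positions $(p^k,t^k,Z^k)$, $k\in\omega$, such that:

- $p^k\le p$, and the $t^k$ extend distinct successors of $t$;
- $p^k\in D^n$ and $\mathbf D^n(p^k)$ is $k$-dense;
- $Z\cap k\subseteq Z^k$.

To obtain the $k$-th term, pass through a new successor of $t$ and force $Z\cap k\subseteq\dot Z$. Then meet the two dense open sets, and extend to a good condition. Its witness in $\mathcal U$ may be enlarged by $Z\cap k$.

Build a tree of positions with $(p_0,t_0,Z_0)$ at level $0$. The successors of a position at level $n$ are those terms of its $n$-th sequence for which $A\subseteq Z^k$. By Proposition 3.3 there are infinitely many, and for each $i\notin N$ one of them satisfies $c_i\in\mathbf D^n(p^k)$.

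Let $T$ consist of the initial segments of the nodes $t$ of these positions. It is superperfect. Put $K=[T]$, and let $\Sigma$ be the set of the corresponding pairs $([t],p)$.

Incomparable positions have incomparable nodes, and conditions decrease along the tree of positions. This gives (S1). A nonempty relatively open subset of $K\cap[t]$ contains $K\cap[t']$ for the node $t'$ of some later position, which may be taken at a level $n$ where a prescribed task is listed. Passing to a suitable successor gives (S2).

**4.5.3:** Let $q$ be given by Proposition 4.3. If a condition in $\Sigma$ decides $\dot Z\cap k$, it forces $A\cap k\subseteq\dot Z$, because it is good with a witness containing $A$. Hence $q\Vdash A\subseteq\dot Z$. Together with 4.5.1, this shows that $\mathcal U$ generates an ultrafilter.

Taking $\dot Z=\omega$, we may start from $p|[t]$ for any $p\in Q\cap N$ and any splitting node $t$. Proposition 4.3 then shows that $Q$ is proper and preserves $L$. $\Box$

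## 5 A model with the filter dichotomy and a Luzin set

Assume CH, and fix $L$ and $\mathcal U$. We define complete Boolean algebras $\mathbb B_\eta$, $\eta\le\omega_2$, each a complete subalgebra of the later ones, and posets $P_\eta$ whose completions they are. Conditions are identified with their images in the completion.

Write $\pi_\xi(b)=\bigwedge\{a\in\mathbb B_\xi:b\le a\}$. Recall that $\pi_\xi(a\wedge b)=a\wedge\pi_\xi(b)$ for $a\in\mathbb B_\xi$. Let $\mathbb A_\eta$ be the smallest subalgebra of $\mathbb B_\eta$ that contains $P_\xi$ for all $\xi\le\eta$ and is closed under countable suprema.

**Definition 5.1.**

1. $\mathbb B_0=\{0,1\}$.
2. $\mathbb B_{\eta+1}$ is the completion of $\mathbb B_\eta*\dot Q$, where $\dot Q$ is the forcing of §4.2 defined in the extension from $L$. We let $P_{\eta+1}$ be a dense subset of least size.
3. If $\lambda$ has uncountable cofinality, $\mathbb B_\lambda$ is the completion of $\bigcup_{\eta<\lambda}\mathbb B_\eta$, and $P_\lambda=\bigcup_{\eta<\lambda}P_\eta$.
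4. Suppose $\lambda$ has cofinality $\omega$. A *thread* is a sequence $\langle q_\eta:\eta<\lambda\rangle$ of nonzero elements $q_\eta\in\mathbb B_\eta$ such that $\pi_\xi(q_\eta)=q_\xi$ for $\xi<\eta$, and $q_\eta\in\mathbb A_\eta$ for cofinally many $\eta$. Let $\Omega$ be the Stone space of $\mathcal B=\bigcup_{\eta<\lambda}\mathbb A_\eta$. A thread determines the closed set $K=\bigcap\{q_\eta:q_\eta\in\mathbb A_\eta\}$. Let $\mathcal K$ be the family of these sets, and put $P_\lambda=P(\mathcal K)$.

We check that the last clause makes sense. By compactness, $K$ meets $a\in\mathbb A_\eta$ exactly when $a\wedge q_\eta\ne0$. In that case $K\cap a$ is determined by the thread whose terms from $\eta$ on are $a\wedge q_\xi$. It also follows that $K$ determines its thread, and that inclusion of closed sets corresponds to the termwise order of threads.

Send each $p\in P_\lambda$ to the $\eta$-th term of its thread. This map is order preserving and has dense range. If $a\in P_\eta$ lies below the image of $p$, then $p|a$ is sent to $a$. So the map is a projection, and it identifies $\mathbb B_\eta$ with a complete subalgebra of $\mathbb B_\lambda$, coherently in $\eta$. Under this identification $\pi_\eta(p)$ is the $\eta$-th term of the thread of $p$, and $p|a=p\wedge a$.

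For $N$ containing the iteration and $\eta\in N$, put
$$g_\eta=\bigwedge\Big\{\bigvee(D\cap N):D\in N\text{ is dense in }P_\eta\Big\}.$$
This is the Boolean value of "$\dot G_\eta$ is $N$-generic", and it belongs to $\mathbb A_\eta$. For $b\in\mathbb B_\eta\cap N$ we have
$$b\wedge g_\eta=g_\eta\wedge\bigvee\{a\in P_\eta\cap N:a\le b\}\in\mathbb A_\eta.\tag{2}$$

**Proposition 5.2.** *For every $\eta\le\omega_2$ the following hold.*

- *(a) If $\xi<\eta$ are in $N$ and $b\in\mathbb B_\eta\cap N$, then $\pi_\xi(b)\wedge g_\xi\le\pi_\xi(b\wedge g_\eta)$. In particular $\mathbb B_\eta$ is proper.*
- *(b) $\mathbb B_\eta$ preserves $\mathcal U$ and $L$.*
- *(c) If $\eta<\omega_2$, then $|P_\eta|\le\aleph_1$ and $\mathbb B_\eta$ forces CH.*

**Proof:** We argue by induction.

**5.2.1:** At a successor $\eta+1$, Proposition 4.5 applies in $V[G_\eta]$ and gives (b). Applied to $N[G_\eta]$, it gives $\pi_\eta(b)\wedge g_\eta\le\pi_\eta(b\wedge g_{\eta+1})$. Now (a) follows by applying $\pi_\xi$ and the induction hypothesis.

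For (c), the forcing $Q$ has size $\aleph_1$ under CH, so $\mathbb B_{\eta+1}$ has a dense subset of size $\aleph_1$. At a limit of cofinality $\omega$, the earlier algebras $\mathbb A_\eta$ have size at most $\aleph_1$, and each condition is determined by countably many of their elements and countably many ordinals below the limit or below $\omega_1$. At a limit of cofinality $\omega_1$ the bound is immediate. Finally, a proper forcing of size $\aleph_1$ preserves CH.

It remains to prove (a) and (b) at a limit $\lambda$. Write $P=P_\lambda$, and let $\dot Z$ name a subset of $\omega$. For $\eta<\lambda$, say that $p\in P$ is *$\eta$-good* for $\dot Z$, with witness $Z\in\mathcal U$, if
$$\pi_\eta\big(p\wedge[\![Z\cap k\subseteq\dot Z]\!]\big)=\pi_\eta(p)\quad\text{for all }k.$$
An $\eta$-good condition is $\xi$-good for all $\xi<\eta$. Call $\dot Z$ *large below $p$* if for every $\eta<\lambda$ the $\eta$-good conditions are dense below $p$. If $\dot Z=\omega$, every condition is $\eta$-good with witness $\omega$.

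**5.2.2:** If $\lambda$ has cofinality $\omega$, every condition has an extension below which $\dot Z$ or its complement is large.

Fix $p$ and $\eta$, and let $G_\eta$ contain $\pi_\eta(p)$. By König's lemma, there is $Z^*\in V[G_\eta]$ such that
$$\pi_\eta\big(p\wedge[\![\dot Z\cap k=Z^*\cap k]\!]\big)\in G_\eta\quad\text{for all }k.$$
By (b) at $\eta$, either $Z^*$ or its complement contains some $Z\in\mathcal U$. Choose $a\in P_\eta$ below $\pi_\eta(p)$ forcing this for a definite $Z$ and a definite alternative. Then $p|a$ is $\eta$-good for $\dot Z$ or for its complement.

If $\dot Z$ is not large below $p$, there are $p'\le p$ and $\eta$ such that no extension of $p'$ is $\eta$-good for $\dot Z$. No extension is then $\eta'$-good for $\dot Z$ for any $\eta'\ge\eta$. So the complement is large below $p'$.

**5.2.3:** We now set up a construction that works for either cofinality. Suppose that $\dot Z$ is large below $p_0$, and that $p_0$ is $\xi$-good with witness $Z_0$. Let $N$ contain these objects and $\lambda$. Let $A\subseteq Z_0$ be thin over $N$, and assume $\pi_\xi(p_0)\wedge g_\xi\ne0$.

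Choose $\xi=\lambda_0<\lambda_1<\cdots$ in $N$, cofinal in $N\cap\lambda$. Until the end of 5.2.6, a subscript $n$ on $\mathbb B,\mathbb A,\pi,g,G$ stands for $\lambda_n$. An *$n$-position* is a ground model pair $x=(p_x,Z_x)$ such that $p_x\le p_0$ is $\lambda_n$-good with witness $Z_x$.

**Claim 5.3.** *If $x$ is an $n$-position and $\pi_n(p_x)\in G_n$, then $V[G_n]$ contains a sequence of $(n+1)$-positions $x^k=(p^k,Z^k)$ such that:*

- *$p^k\le p_x$ and $\pi_n(p^k)\in G_n$;*
- *$p^k\in D^n$, the set $\mathbf D^n(p^k)$ is $k$-dense, and $Z_x\cap k\subseteq Z^k$;*
- *the elements $\pi_{n+1}(p^k)$ are pairwise disjoint in $\mathbb B_{n+1}/G_n$.*

**Proof of the claim:** Put $b_k=p_x\wedge[\![Z_x\cap k\subseteq\dot Z]\!]$ and $r_k=\pi_{n+1}(b_k)$. Since $p_x$ is good, the $r_k$ form a decreasing sequence of nonzero elements of $\mathbb B_{n+1}/G_n$. This quotient is atomless because $Q$ is.

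There are therefore $a_k\le r_k$ which are nonzero and pairwise disjoint in the quotient. To choose $a_k$, split $r_k\setminus\bigvee_{l<k}a_l$ into two nonzero pieces. Inductively, one piece meets every $r_j$, and we let $a_k$ be the other.

Now $\pi_n(b_k\wedge a_k)=\pi_n(a_k)\in G_n$. In $V$, consider the $\lambda_{n+1}$-good extensions $p'$ of $p_x$ which lie in $D^n$ and have $\mathbf D^n(p')$ $k$-dense. They are dense below $b_k\wedge a_k$. By genericity, one of them below $b_k\wedge a_k$ has its projection in $G_n$. Take it as $p^k$, and add $Z_x\cap k$ to its witness. This proves the claim.

**5.2.4:** For each $n$ and each $n$-position $x\in N$, fix in $N$ a $\mathbb B_n$-name $\langle\dot x^k\rangle$ for such a sequence. We define $\beta_n(x)\in\mathbb B_n$ for the $n$-positions $x\in N$.

Let $\beta_0(p_0,Z_0)=\pi_0(p_0)\wedge g_0$, and let all other $\beta_0(x)$ be $0$. If $y\in N$ is an $(n+1)$-position with $A\subseteq Z_y$, put
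$$\beta_{n+1}(y)=g_{n+1}\wedge\pi_{n+1}(p_y)\wedge\bigvee_{x,k}\big(\beta_n(x)\wedge[\![\dot x^k=y]\!]\big).$$
Otherwise put $\beta_{n+1}(y)=0$. Finally let $q_n=\bigvee_x\beta_n(x)$. By (2), $\beta_n(x)$ and $q_n$ belong to $\mathbb A_n$.

By induction and the last clause of Claim 5.3, the $\beta_n(x)$ are pairwise disjoint for each $n$. So a generic filter containing $q_m$ selects a unique sequence of positions at the levels up to $m$, and their conditions decrease. Hence for $m\ge n$,
$$\beta_m(y)\wedge\beta_n(x)\ne0\ \Longrightarrow\ p_y\le p_x,\qquad\quad q_m\wedge\beta_n(x)\le\pi_m(p_x).\tag{3}$$

Suppose $\beta_n(x)\in G_n$. Then $G_n$ is $N$-generic, so the sequence $\langle x^k\rangle$ is in $N[G_n]$ and its terms are in $N$. By (b) at $\lambda_n$, Proposition 3.3 applies in $V[G_n]$ to $N[G_n]$. For each $i\notin N$ it gives a term $y=x^k$ with $A\subseteq Z_y$ and $c_i\in\mathbf D^n(p_y)$. By (a) at $\lambda_{n+1}$,
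$$\pi_n\big(g_{n+1}\wedge\pi_{n+1}(p_y)\big)\ge g_n\wedge\pi_n(p_y)\in G_n.$$
We have shown:

(4) If $\beta_n(x)\in G_n$ and $i\notin N$, there is $y$ with $p_y\le p_x$, $p_y\in D^n$, $c_i\in\mathbf D^n(p_y)$ and $\pi_n(\beta_{n+1}(y))\in G_n$.

In particular $\pi_n(q_{n+1})=q_n$. So the $q_n$ determine a thread of length $\lambda'=\sup(N\cap\lambda)$. Let $K$ be its closed set.

**5.2.5:** Suppose $\lambda$ has cofinality $\omega$, so that $\lambda'=\lambda$. Let
$$\Sigma=\{(\beta_n(x),p_x):\beta_n(x)\ne0\}.$$
We check that $K$ and $\Sigma$ form a scheme with root $p_0$. Condition (S1) follows from (3).

For (S2), suppose $a\in\mathcal B$ meets $K\cap\beta_n(x)$, and fix a task and $i\notin N$. Choose $m\ge n$ such that $a\in\mathbb B_m$ and the task is the $m$-th one listed. Let $G_m$ contain the nonzero element $a\wedge\beta_n(x)\wedge q_m$. Applying (4) at level $m$ gives $y$ with $p_y\in D^m$, $c_i\in\mathbf D^m(p_y)$ and
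$$a\wedge\beta_n(x)\wedge\beta_{m+1}(y)\ne0.$$
This element lies below $q_{m+1}$, so it meets $K$. Also $p_y\le p_x$ by (3). This proves (S2).

Proposition 4.3 now provides $q\le p_0\wedge g_\lambda$ in $\mathbb B_\lambda$ with
$$\pi_\xi(q)=\pi_\xi(p_0)\wedge g_\xi.\tag{5}$$
It forces that every dense open set with a name in $N$ contains all $c_i$ with $i\notin N$. As in 4.5.3, it also forces $A\subseteq\dot Z$. Taking $\xi=0$ and using 5.2.2, we obtain (b), once properness is verified in 5.2.7.

**5.2.6:** Suppose $\lambda$ has uncountable cofinality, and take $\dot Z=\omega$. Then $\lambda'<\lambda$ has cofinality $\omega$, and $q=(K,\emptyset)$ belongs to $P_{\lambda'}$.

Each $p_x\in N$ lies in some $\mathbb B_m$, so (3) gives $q\wedge\beta_n(x)\le p_x$. Also $q\le q_{n+1}$, and $p_y\in D^n$ whenever $\beta_{n+1}(y)\ne0$. Thus again $q\le p_0\wedge g_\lambda$ and (5) holds.

Below $q$, every real with a name in $N$ belongs to $V[G_{\lambda'}]$. So every real added by $\mathbb B_\lambda$ appears at an earlier stage, and (b) follows from the induction hypothesis.

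**5.2.7:** In both cases, (5) with $\dot Z=\omega$ proves (a) for $b\in P\cap N$. For arbitrary $b\in\mathbb B_\lambda\cap N$, the set $\{\pi_\xi(p):p\in P,\ p\le b\}$ belongs to $N$ and is predense below $\pi_\xi(b)$. Therefore
$$\pi_\xi(b)\wedge g_\xi\le\bigvee\{\pi_\xi(p)\wedge g_\xi:p\in P\cap N,\ p\le b\}\le\pi_\xi(b\wedge g_\lambda).$$
This completes the proof of Proposition 5.2. $\Box$

**Theorem 5.4.** *Assume CH. In the extension by $\mathbb B_{\omega_2}$ there is a Luzin set, the filter dichotomy holds, and*
$$\mathfrak u=\mathfrak g=\aleph_1<\mathfrak g_f=\mathfrak c=\aleph_2.$$

**Proof:**

**5.4.1:** The usual argument gives the $\aleph_2$-chain condition. Suppose nonzero elements $b_\lambda\in P_{\omega_2}$ are given for all $\lambda<\omega_2$ of cofinality $\omega_1$. Choose $a_\lambda\in\bigcup_{\eta<\lambda}P_\eta$ below $\pi_\lambda(b_\lambda)$. By Fodor's lemma and Proposition 5.2(c), stationarily many $a_\lambda$ equal the same $a$. Take $\lambda<\mu$ in this stationary set with $b_\lambda\in\mathbb B_\mu$. Then $a\wedge b_\lambda$ is a nonzero element of $\mathbb B_\mu$ below $\pi_\mu(b_\mu)$, so $b_\lambda$ and $b_\mu$ are compatible.

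Thus cardinals are preserved, and every element of $\mathbb B_{\omega_2}$ belongs to some earlier $\mathbb B_\eta$. Each real appears at an intermediate stage, each such stage satisfies CH, and each successor stage adds a real. Hence $\mathfrak c=\aleph_2$.

By Proposition 5.2(b), $L$ is a Luzin sequence and $\mathcal U$ generates an ultrafilter. So $\mathfrak u=\aleph_1$, and $\mathfrak g=\aleph_1$ by Proposition 3.2.

**5.4.2:** Let $\dot{\mathcal G}_\alpha$, $\alpha<\omega_1$, name directed groupwise dense families. For each $\eta<\omega_2$, fix $\mathbb B_\eta$-names $\dot y^\eta_j$, $j<\omega_1$, which are forced to list the subsets of $\omega$ in $V[G_\eta]$. By the chain condition there is $\eta^*<\omega_2$ such that:

- all the values $[\![\dot y^\eta_j\in\dot{\mathcal G}_\alpha]\!]$ belong to $\mathbb B_{\eta^*}$;
- it is forced that, for each $\alpha$, every interval partition in $V[G_\eta]$ has a union of infinitely many intervals in $\dot{\mathcal G}_\alpha\cap V[G_{\eta^*}]$.

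Choose $\lambda<\omega_2$ of cofinality $\omega_1$ closed under $\eta\mapsto\eta^*$. No new reals appear at $\lambda$. Therefore each $\mathcal G_\alpha\cap V[G_\lambda]$ belongs to $V[G_\lambda]$, and is there a directed groupwise dense family. By Proposition 4.4, the set $X$ added at the next stage is almost contained in a member of each of them. So $X\in\bigcap_\alpha\mathcal G_\alpha$.

Hence $\mathfrak g_f>\aleph_1$. As $\mathfrak g_f\le\mathfrak c$ always holds, $\mathfrak g_f=\aleph_2$. The filter dichotomy follows from Proposition 3.1. $\Box$

**Corollary 5.5.** *If ZFC is consistent, then the filter dichotomy implies neither $\mathfrak u<\mathfrak g$, nor the division of unbounded families into three classes, nor the non-existence of Luzin sets.*

In this model, then, filters are classified exactly as they are under $\mathfrak u<\mathfrak g$, while the non-directed family $\mathcal H$ of Proposition 3.2 escapes the classification. We do not know how many classes of non-directed families the model contains, or whether the filter dichotomy places any restriction on their number.
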